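# Long-range exclusion with an arbitrary barrier: all hydrodynamic limits and their fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study symmetric exclusion with jump rates $|x-y|^{-d-\gamma}$, where the bonds crossing a hyperplane carry bounded weights that may depend on the scaling parameter. In dimension one the weights are arbitrary. In higher dimensions they are invariant along the hyperplane. For every $\gamma>0$ we give a necessary and sufficient condition for the hydrodynamic limit to exist, identify all possible limits, and prove uniqueness of weak solutions. No entropy bound is assumed. This settles the regime left open by Cardoso, Gonçalves and Jiménez-Oviedo. In the same generality we prove a central limit theorem out of equilibrium.

## 1. Introduction

Consider symmetric exclusion on $\mathbb Z$ in which the bond $\{x,y\}$ rings at rate $p(x-y)=c|x-y|^{-1-\gamma}$. Let $\mathcal S_0$ be the set of bonds with $x<0\le y$. Multiply the rates of the bonds in a set $\mathcal S\subset\mathcal S_0$ by $\alpha n^{-\beta}$.

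**Known results.** Without a barrier, the hydrodynamic limit for $\gamma<2$ is the fractional heat equation (Jara [1]). Cardoso, Gonçalves and Jiménez-Oviedo [2] studied the barrier for $\gamma<2$. They assume that the initial law has entropy $O(n)$ relative to a Bernoulli measure of constant density, and they treat two kinds of sets $\mathcal S$.

* If $\sum_{\mathcal S}|x-y|^\delta p(x-y)<\infty$ for some $\delta\in[0,1]$ with $\delta>\gamma-1$, the barrier is invisible.
* If $\mathcal S=\mathcal S_0$, they obtain the limit except when $1<\gamma<2$ and $0<\beta<\gamma-1$. In that regime they prove tightness and show that limit points are weak solutions. Uniqueness, and hence convergence, is left open.

Cardoso, Gonçalves and Nahum [3] treat nonlinear models with a slow barrier in $\mathbb Z^d$. They too leave uniqueness open for one of their equations when $1<\gamma<2$ (Remark 2.21 there). The case $d=1$, $\gamma>2$ is treated in [4] under the entropy bound. In [5] that bound is weakened or removed for $\gamma\ge2$, a uniform barrier and jumps parallel to the axes, but the Robin case is excluded.

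Equilibrium fluctuations with a barrier are known for $d=1$ and $\gamma\ge2$ [6], where the case $\gamma<2$ is posed as a problem. Non-equilibrium fluctuations are known for a nearest-neighbour slow bond [7]. For long-range systems they are listed as open in [8].

**What is new.**

1. Theorem 1 determines exactly which barriers have a hydrodynamic limit, and which limits occur. It holds for all $\gamma>0$ and $d\ge1$, with no entropy bound.
2. Theorem 2 gives uniqueness of bounded weak solutions under a purely local energy condition.
3. Corollary 3 settles the open regime of [2] and treats every set $\mathcal S$. It replaces the summability condition above by a necessary and sufficient one.
4. Theorem 4 gives the non-equilibrium Gaussian fluctuations, in the sense of finite-dimensional distributions, whenever the hydrodynamic limit exists.

**Sources of the method.** Reducing symmetric exclusion to one particle by duality follows Nagy [9] and Faggionato [10]. Section 4 is a form of Mosco convergence [11], combined with a weighted estimate in the style of Davies. The role of weak-$*$ limits for uniformly elliptic nonlocal kernels appears in [12], and that of the total resistance of a barrier for diffusions in [13]. Lemma 7.2 uses the entropy production bound of [14].

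## 2. Model and results

Fix $d\ge1$, $\gamma>0$, $c>0$ and $\Lambda\ge1$. Let $p(z)=c|z|^{-d-\gamma}$ for $z\ne0$, and $p(0)=0$. Put $\sigma=\min(\gamma,2)/2$ and, for $n\geq2$,
$$\Theta_n=n^\gamma\ \ (\gamma<2),\qquad \Theta_n=n^2/\log n\ \ (\gamma=2),\qquad \Theta_n=n^2\ \ (\gamma>2).$$
Write $u=(u',u_d)$, $U_-=\{u_d<0\}$, $U_+=\{u_d\ge0\}$ and $\Gamma=\{u_d=0\}$. A bond is *crossing* if it joins $U_-$ to $U_+$.

A *barrier* is a sequence of symmetric weights $w_n:\mathbb Z^d\times\mathbb Z^d\to[0,\Lambda]$ that equal $1$ on non-crossing bonds and are invariant under lattice translations parallel to $\Gamma$. The invariance condition is empty when $d=1$. The process $\eta^n_t\in\{0,1\}^{\mathbb Z^d}$ has generator
$$\mathcal L_nF(\eta)=\sum_{\{x,y\}}c_n(x,y)\big(F(\eta^{xy})-F(\eta)\big),\qquad c_n(x,y)=\Theta_n\,p(x-y)\,w_n(x,y).$$
Here each bond is counted once, and $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged.

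We identify a function $f$ on $\mathbb Z^d$ with the step function $u\mapsto f(\lfloor nu\rfloor)$. We write $\langle f,h\rangle=\int fh$, and $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm. A subscript $\Gamma$ refers to $L^2(\Gamma)$, which is $\mathbb R$ if $d=1$.

Let $\mathcal M$ be the set of measurable $g:\mathbb R^d\to[0,1]$ with the weak-$*$ topology. It is compact and metrizable. The initial laws are *associated to* $g$ if $\eta_0^n\to g$ in probability in $\mathcal M$. This is the usual convergence of empirical measures.

### The condition on the barrier

Let $X=\{(x,y)\in\mathbb Z^d\times\mathbb Z^d:\ x'=0,\ x_d<0\le y_d\}$. This set lists the crossing bonds up to translation along $\Gamma$. Define
$$a_n(u,v)=w_n(\lfloor nu\rfloor,\lfloor nv\rfloor)\ \text{ on }U_-\times U_+,\qquad K_n=\frac1n\sum_{(x,y)\in X}c_n(x,y).$$

**Condition (B).** *If $\gamma<2$, then $a_n$ has a weak-$*$ limit $a$ in $L^\infty(U_-\times U_+)$. If $\gamma>1$, then $K_n$ has a limit $K\in[0,\infty]$.*

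The limit $a$ is invariant under translations parallel to $\Gamma$.

### The limit

Assume (B). If $\gamma<2$, let $D=0$, and let $k$ be the symmetric kernel equal to $c|u-v|^{-d-\gamma}$ for $u,v$ on the same side and to $c\,a(u,v)|u-v|^{-d-\gamma}$ on $U_-\times U_+$. If $\gamma\ge2$, let $k=0$ and
$$D=\lim_n\frac{\Theta_n}{2n^2}\sum_{|z|\le n}z_1^2p(z)\in(0,\infty).$$
Let $\Sigma=\big([0,1)^{d-1}\times(-\infty,0)\big)\times U_+$. For $\gamma>1$ set
$$\kappa=K-\int_\Sigma k\quad\text{if }K<\infty,\qquad \kappa=\infty\quad\text{if }K=\infty.$$
We will see in (3.4) that $\kappa\ge0$.

Let $\mathcal H=H^\sigma(U_-)\oplus H^\sigma(U_+)$, the Sobolev spaces being those of the open half-spaces. If $\gamma>1$, each $f\in\mathcal H$ has traces $\operatorname{tr}_\pm f\in L^2(\Gamma)$, and we put $[f]=\operatorname{tr}_+f-\operatorname{tr}_-f$. Define
$$\mathcal E(f)=\frac12\iint k(u,v)(f(u)-f(v))^2\,du\,dv+D\int_{\mathbb R^d\setminus\Gamma}|\nabla f|^2+\kappa\|[f]\|_\Gamma^2\tag{2.1}$$
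on $\mathcal F=\{f\in\mathcal H:\mathcal E(f)<\infty\}$, with norm $\|f\|_{\mathcal F}^2=\|f\|^2+\mathcal E(f)$.

Call $G\in C_c^\infty(\mathbb R^d)$ *flat* if $\partial_dG=0$ near $\Gamma$. The meaning of the last term in (2.1), and the space $\mathcal C$ of test functions, depend on the case.

| Case | Last term of (2.1) | Test functions $\mathcal C$ |
|---|---|---|
| (I) $\gamma\le1$ | omitted | $C_c^\infty(\mathbb R^d\setminus\Gamma)$ |
| (II) $\gamma>1$, $K=\infty$ | the constraint $[f]=0$ | flat functions |
| (III) $\gamma>1$, $K<\infty$ | as written | $G^-1_{U_-}+G^+1_{U_+}$ with $G^\pm$ flat |

The form is closed, by Fatou's lemma and continuity of traces, and it is Markovian. Let $A$ be its generator and $P_t=e^{tA}$. As usual, $P_t$ extends to $L^1$, and by duality to $L^\infty$.

**Theorem 1 (classification of hydrodynamic limits).**

(i) *Assume (B), and let the initial laws be associated to $g\in\mathcal M$. Put $\rho_t=P_tg$. Then for all $T>0$ and $G\in C_c(\mathbb R^d)$,*
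$$\sup_{t\le T}\Big|n^{-d}\sum_x\eta^n_t(x)G(x/n)-\langle\rho_t,G\rangle\Big|\to0\quad\text{in probability}.$$

(ii) *Conversely, fix $t>0$. Suppose that for every $g\in\mathcal M$ there are initial laws associated to $g$ for which $\eta^n_t$ converges in law in $\mathcal M$. Then (B) holds. Different limits in (B) give different operators $P_t$.*

(iii) *Every measurable $a$ with values in $[0,\Lambda]$ that is invariant along $\Gamma$ (if $\gamma<2$), together with every $K\in[\int_\Sigma k,\infty]$ (if $\gamma>1$), arises from some barrier.*

For example, if every crossing bond has weight $\alpha_n$ and $\gamma>1$, then
$$K_n=m\,\alpha_n\Theta_n/n,\qquad m=\sum_{z_d>0}z_d\,p(z).\tag{2.2}$$
So a Robin condition appears in every dimension when $\alpha_n\Theta_n/n$ has a positive finite limit. For $\gamma=2$ the critical scale is $(\log n)/n$. By (iii), for $1<\gamma<2$ a Robin term can coexist with macroscopic jumps across $\Gamma$.

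A bounded measurable function $\rho$ on $[0,T]\times\mathbb R^d$ is a *weak solution* with datum $g$ if $\chi\rho\in L^2(0,T;\mathcal F)$ for every $\chi\in C_c^\infty(\mathbb R^d)$, and
$$\langle\rho_t,G\rangle=\langle g,G\rangle-\int_0^t\mathcal E(\rho_s,G)\,ds\qquad(G\in\mathcal C,\ t\le T).\tag{2.3}$$
Here $\mathcal E(\cdot,\cdot)$ is the bilinear version of (2.1).

**Theorem 2.** *Under (B), $\rho_t=P_tg$ is the unique weak solution with datum $g\in\mathcal M$.*

**Corollary 3 (the model of [2]).** *Let $d=1$, $\gamma<2$, $\alpha>0$, $\beta\ge0$ and $(\alpha,\beta)\ne(1,0)$. Let $\mathcal S\subset\mathcal S_0$ be arbitrary.*

(a) *The hydrodynamic limit exists for all profiles if and only if*
$$n^{-2}\,\#\{\{x,y\}\in\mathcal S:\ -rn\le x<0\le y\le r'n\}$$
*converges for all $r,r'>0$. This limit then equals $\int_{-r}^0\int_0^{r'}\vartheta$ for a function $0\le\vartheta\le1$, and $a=1-(1-\alpha1_{\beta=0})\vartheta$. For $\gamma>1$ one has $\kappa=\infty$, unless $\mathcal S=\mathcal S_0$ and $\beta\ge\gamma-1$. In that case $\kappa=\alpha m1_{\beta=\gamma-1}$.*

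(b) *The limit is the fractional heat equation without barrier if and only if $\mathcal S$ contains $o(R^2)$ bonds of length at most $R$.*

(c) *Let $\mathcal S=\mathcal S_0$, $1<\gamma<2$ and $0<\beta<\gamma-1$. The hydrodynamic limit exists and has $a=0$, $\kappa=\infty$. Weak solutions in the sense of [2] are unique.*

Convergence can fail. If $\mathcal S$ consists of the crossing bonds with $\lfloor\log_2|x-y|\rfloor$ even, the criterion in (a) is violated. Indeed, the proportion of slow bonds among crossing bonds shorter than $2^i$ tends to $4/5$ for odd $i$ and to $1/5$ for even $i$.

For the fluctuations, let $b(r,r')=r(1-r')+r'(1-r)$ and
$$\begin{aligned}Q(\varrho;f)={}&\frac12\iint k(u,v)\,b(\varrho(u),\varrho(v))\,(f(u)-f(v))^2\,du\,dv\\&+D\int_{\mathbb R^d\setminus\Gamma} b(\varrho,\varrho)|\nabla f|^2+\kappa\int_\Gamma b(\operatorname{tr}_-\varrho,\operatorname{tr}_+\varrho)\,[f]^2.\end{aligned}\tag{2.4}$$
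The last term is present only in case (III).

**Theorem 4 (non-equilibrium fluctuations).** *In the setting of Theorem 1(i), let*
$$Z^n_t(G)=n^{-d/2}\sum_xG(x/n)\big(\eta^n_t(x)-\mathbb E[\eta^n_t(x)\mid\eta^n_0]\big),\qquad t\geq0,\ G\in C_c(\mathbb R^d).$$
*The finite-dimensional distributions of $Z^n$ converge to those of the centred Gaussian field with covariance*
$$\mathbb E[Z_t(G)Z_{t'}(G')]=\int_0^{t\wedge t'}Q(\rho_s;P_{t-s}G,P_{t'-s}G')\,ds,$$
*where $Q(\varrho;\cdot,\cdot)$ is the bilinear version of (2.4).*

From now on (B) is assumed, unless stated otherwise. All arguments remain valid along subsequences. Constants $C,c_0>0$ do not depend on $n$.

## 3. Analytic preliminaries

Let $A_nf(x)=\sum_yc_n(x,y)(f(y)-f(x))$. This operator is bounded on every $\ell^r$ and generates a symmetric Markov semigroup $P^n_t$. Its form is
$$\mathcal E_n(f)=-\langle f,A_nf\rangle=n^{-d}\sum_{\{x,y\}}c_n(x,y)(f(x)-f(y))^2.$$
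Let $A_n^0$ and $\mathcal E_n^0$ be the parts coming from non-crossing bonds, and let $\mathcal B_n=\mathcal E_n-\mathcal E_n^0$. Let $\mathcal E^0$ be (2.1) without the crossing jumps and without the last term.

Put $\omega(u)=(1+|u|)^{-(d+\gamma)/2}$, so that $\omega\in L^2$. For functions named $G$, $H$ or $\omega$, a subscript $n$ denotes sampling: $G_n(x)=G(x/n)$. The choice of $\Theta_n$ gives
$$\Theta_n\sum_zp(z)\min(|z/n|^2,1)\le C.\tag{3.1}$$

**Long bonds.** Given $\varepsilon\in(0,1)$, call a bond *long* if $|x-y|>\varepsilon n$, and *short* otherwise. Set $k_n^\varepsilon(u,v)=n^dc_n(x,y)1_{|x-y|>\varepsilon n}$, where $x=\lfloor nu\rfloor$ and $y=\lfloor nv\rfloor$. Since $n^dc_n=c\,\Theta_nn^{-\gamma}|(x-y)/n|^{-d-\gamma}w_n$, we have
$$0\le k_n^\varepsilon(u,v)\le C_\varepsilon\,\omega(u-v)^2,\qquad k_n^\varepsilon\overset{*}{\rightharpoonup}k^\varepsilon:=k\,1_{|u-v|>\varepsilon}.\tag{3.2}$$
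Hence $\iint k_n^\varepsilon F_n\to\iint k^\varepsilon F$ whenever $F_n\to F$ in $L^1(\omega(u-v)^2\,du\,dv)$.

**Short crossing bonds.** For a lattice function $f$, let $S_xf$ be the restriction of $f(x+\cdot)$ to $\mathbb Z^{d-1}\times\{0\}$, viewed as a step function on $\Gamma$. Put $\operatorname{tr}_+f=S_0f$ and $\operatorname{tr}_-f=S_{-e_d}f$. Regard $J_n=c_n/n$ as a measure on $X$, of total mass $K_n$. By invariance along $\Gamma$,
$$\mathcal B_n(f)=\sum_{(x,y)\in X}J_n(x,y)\,\|S_yf-S_xf\|_\Gamma^2.\tag{3.3}$$
Let $X_n^\varepsilon$ be the set of short bonds in $X$. On this set $|x|,|y|\le\varepsilon n$.

If $\gamma>1$, then $\omega(u-v)^2$ is integrable on $\Sigma$. Therefore $J_n(X\setminus X_n^\varepsilon)=\int_\Sigma k_n^\varepsilon\to\int_\Sigma k^\varepsilon<\infty$. It follows that
$$\lim_nJ_n(X_n^\varepsilon)=\infty\ \text{ in case (II)},\qquad\lim_{\varepsilon\to0}\lim_nJ_n(X_n^\varepsilon)=\kappa\ \text{ in case (III)}.\tag{3.4}$$
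At most $|z|$ elements of $X$ have $y-x=z$. So (3.1) gives, for every $\gamma$,
$$\sum_{X_n^\varepsilon}J_n(x,y)\,|(x-y)/n|^2\le\Lambda\Theta_n\sum_{|z|\le\varepsilon n}p(z)|z/n|^3\le C\varepsilon.\tag{3.5}$$

Put $q=\min(\gamma,3/2)$, $\nu=(q-1)/4$ and $N_n(f)=\|f\|^2+\mathcal E_n^0(f)$.

**Lemma 3.1 (compactness and traces).** *Let $f,f_n\in\ell^2(\mathbb Z^d)$.*

(a) *For $z\in\mathbb Z^d$, $\ n^{-d}\sum_x(f(x+z)-f(x))^2\le C|z/n|^qN_n(f)$. The sum is over those $x$ on the same side as $x+z$.*

(b) *If $\gamma>1$ and $x\in U_\pm$, then $\|S_xf\|_\Gamma^2\le CN_n(f)$ and $\|S_xf-\operatorname{tr}_\pm f\|_\Gamma^2\le C|x/n|^{2\nu}N_n(f)$.*

(c) *Suppose $N_n(f_n)$ is bounded and $f_n\rightharpoonup h$ in $L^2$. Then $h\in\mathcal H$ and $f_n\to h$ in $L^2_{\rm loc}$. If $\gamma>1$, then also $\operatorname{tr}_\pm f_n\to\operatorname{tr}_\pm h$ in $L^2_{\rm loc}(\Gamma)$.*

*Proof.* We treat $U_+$; the other side is symmetric. Extend $f|_{U_+}$ to a function $\tilde f$ invariant under $x_d\mapsto-1-x_d$. Reflecting one endpoint of a bond of $U_+$ does not shorten it. So the energy of $\tilde f$, computed with all weights equal to $1$, is at most $4\mathcal E_n^0(f)$.

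For $\xi\in\mathbb T_n=[-\pi n,\pi n]^d$ put
$$\hat f(\xi)=n^{-d}\sum_x\tilde f(x)e^{-i\xi\cdot x/n},\qquad\psi_n(\xi)=\Theta_n\sum_zp(z)\big(1-\cos(\xi\cdot z/n)\big).$$
Parseval's identity gives $\int_{\mathbb T_n}(1+\psi_n)|\hat f|^2\le CN_n(f)$.

Keep in $\psi_n$ only the terms with $|z|_1\le R:=\pi n/|\xi|_\infty$, and note that $R\ge1$. We have $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$. Using the symmetries of $p$, we get
$$\psi_n(\xi)\ge c_0|\xi|^2\,\Theta_nn^{-2}\sum_{|z|_1\le R}|z|^2p(z).$$
The last sum is at least $c_0R^{2-\gamma}$, $c_0(1+\log R)$ or $c_0$, according as $\gamma<2$, $\gamma=2$ or $\gamma>2$. Therefore
$$\psi_n(\xi)\ge c_0|\xi|^{2\sigma}\ \text{ for }|\xi|\le\sqrt n,\qquad1+\psi_n(\xi)\ge c_0(1+|\xi|)^q\ \text{ on }\mathbb T_n.\tag{3.6}$$
For $\gamma=2$ and $|\xi|>\sqrt n$ we used $|\xi|^2/\log n\ge c_0|\xi|^{3/2}$.

Part (a) follows from (3.6) and $|e^{i\theta}-1|^2\le4|\theta|^q$.

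For (b), use Parseval in $\xi'$ and Cauchy–Schwarz in $\xi_d$:
$$\|S_xf-S_0f\|_\Gamma^2\le CN_n(f)\sup_{\xi'}\int_{\mathbb R}\frac{|e^{i\xi\cdot x/n}-1|^2}{(1+|\xi|)^q}\,d\xi_d\le CN_n(f)\,|x/n|^{2\nu}.$$
The last step uses $q-2\nu>1$. The bound on $\|S_xf\|_\Gamma$ is proved in the same way.

For (c), the proof of (a) gives $\|\tilde f_n(\cdot+v)-\tilde f_n\|^2\le C(|v|+1/n)^q$ for $v\in\mathbb R^d$. The Kolmogorov–Riesz theorem gives convergence in $L^2_{\rm loc}$. The Fourier transform of the step function $\tilde f_n$ is $\hat f_n$ times a factor that tends to $1$ locally uniformly. So the first bound in (3.6), with weak lower semicontinuity on each ball $|\xi|\le M$, shows that the even extension of $h|_{U_+}$ is in $H^\sigma(\mathbb R^d)$.

Finally, let $\gamma>1$. By (b), $\operatorname{tr}_+f_n$ is within $C\varepsilon^\nu$ of $\varepsilon^{-1}\int_0^\varepsilon f_n(\cdot,r)\,dr$. These averages converge in $L^2_{\rm loc}(\Gamma)$ to those of $h$, which tend to $\operatorname{tr}_+h$ as $\varepsilon\to0$. ∎

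**Lemma 3.2 (a core).** *$\mathcal C$ is dense in $\mathcal F$. In case (II), $\mathcal F=\{f\in\mathcal H:[f]=0\}=H^\sigma(\mathbb R^d)$, with equivalent norms.*

*Proof.* First, flat functions are dense in $H^\sigma(\mathbb R^d)$. Take a smooth $\zeta$ equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $G\in C_c^\infty(\mathbb R^d)$, the flat functions $G(u',u_d\zeta(u_d/\varepsilon))$ have uniformly bounded gradients. They differ from $G$ on a set of measure $O(\varepsilon)$, so they converge to $G$ in $H^1$. Recall also that even reflection maps $H^\sigma(U_\pm)$ boundedly into $H^\sigma(\mathbb R^d)$.

*Case (III).* By invariance along $\Gamma$ and the trace theorem, the crossing jumps and the last term of (2.1) together contribute at most
$$4K\sup_{r\neq0}\|f(\cdot,r)\|_\Gamma^2\le C\|f\|_{\mathcal H}^2.$$
Thus $\mathcal F=\mathcal H$ with equivalent norms, and $\mathcal C$ is dense.

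*Case (II).* On $H^\sigma(\mathbb R^d)$ we have $\mathcal E(f)\le C\|f\|^2_{H^\sigma(\mathbb R^d)}$. So it suffices to prove $\|f\|_{H^\sigma(\mathbb R^d)}\le C\|f\|_{\mathcal H}$ when $[f]=0$. For $\sigma=1$ this follows by integration by parts.

Let $1<\gamma<2$. Subtracting the even extension of $f|_{U_-}$, we may assume that $f=0$ on $U_-$ and $\operatorname{tr}_+f=0$. Then $F(r)=f(\cdot,r)$ is continuous from $[0,\infty)$ to $L^2(\Gamma)$, with $F(0)=0$. The crossing part of the Gagliardo integral of $f$ is a constant times
$$\|F\|_*^2:=\int_0^\infty\|F(r)\|_\Gamma^2\,r^{-\gamma}\,dr.$$
We bound this by the classical fractional Hardy inequality, whose proof we recall. For $\lambda\in[\frac14,\frac12]$, write $F(r)=\sum_{i\ge0}\big(F(\lambda^ir)-F(\lambda^{i+1}r)\big)$. Minkowski's inequality and scaling give
$$\|F\|_*\le\sum_{i\ge0}\lambda^{i(\gamma-1)/2}\,\|F-F(\lambda\,\cdot)\|_*\le C\|F-F(\lambda\,\cdot)\|_*.$$
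Square, integrate over $\lambda$, and substitute $r'=\lambda r$:
$$\|F\|_*^2\le C\int_0^\infty\!\!\int_0^\infty\frac{\|F(r)-F(r')\|_\Gamma^2}{|r-r'|^{1+\gamma}}\,dr\,dr'\le C\|f\|_{\mathcal H}^2.$$
The last inequality follows from Plancherel's theorem for the even extension of $f|_{U_+}$.

*Case (I).* For bounded Lipschitz $\phi$,
$$\mathcal E(\phi f)\le\iint k\,\phi(v)^2(f(u)-f(v))^2+\iint k\,f(u)^2(\phi(u)-\phi(v))^2.\tag{3.7}$$
Truncations of $f\in\mathcal F$ converge to $f$ in $\mathcal F$ by dominated convergence, so we may assume $f$ is bounded.

Apply (3.7) with $\phi=1-\chi(\cdot/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. As $R\to\infty$, the first term tends to $0$ by dominated convergence, and the second is at most $CR^{-\gamma}\|f\|^2$. So we may also assume $f$ has compact support.

There are $\phi_i\in C_c^\infty(-1/i,1/i)$, equal to $1$ near $0$, with $0\le\phi_i\le1$ and $\|\phi_i\|_{H^{1/2}(\mathbb R)}\to0$. Indeed, shrinking dilates of a bump function are bounded in $H^{1/2}$ and tend weakly to $0$, so Mazur's lemma applies. Take $\phi=\phi_i(u_d)$ in (3.7). The first term again tends to $0$. The second is at most $C_f\|\phi_i\|^2_{H^\sigma(\mathbb R)}$, which tends to $0$ because $\sigma\le1/2$.

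So we may assume $f$ has compact support in $\mathbb R^d\setminus\Gamma$. Then $f\in H^\sigma(\mathbb R^d)$, and mollification finishes the proof. ∎

Inequality (3.7), with the product rule for the other two terms of (2.1), shows in all three cases that multiplication by a bounded Lipschitz function is bounded on $\mathcal F$.

For $u$ in the interior of $U_\pm$, define
$$A^0G(u)=c\ \mathrm{p.v.}\!\int_{U_\pm}\frac{G(v)-G(u)}{|u-v|^{d+\gamma}}\,dv\quad(\gamma<2),\qquad A^0G(u)=D\Delta G(u)\quad(\gamma\ge2).$$

**Lemma 3.3 (consistency).** *Let $G\in\mathcal C$. Then $|A_n^0G_n|\le C\omega^2$, and $A_n^0G_n\to A^0G$ in $L^2$. Moreover $\mathcal E^0(f,G)=-\langle f,A^0G\rangle$ whenever $f$ is a constant plus an element of $\mathcal H$. Finally, $\mathcal E_n(G_n)$ is bounded.*

*Proof.* Choose $\delta\in(0,1)$ such that $\partial_dG=0$ for $0<|u_d|\le\delta$. For $x\in U_\pm$,
$$\sum_{z:\ x+z\in U_\pm,\ |z|\le\delta n}p(z)\,z\cdot\nabla G(x/n)=0.$$
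The tangential components cancel under $z'\mapsto-z'$. For the normal component, either $\partial_dG(x/n)=0$ or the sum runs over the whole ball. After subtracting these linear terms, Taylor's formula and (3.1) bound $A_n^0G_n$ uniformly. Far from the support of $G$, (3.2) gives the bound $C\omega^2$.

Fix $u\notin\Gamma$ and $\varepsilon<\min(|u_d|,1)$. If $\gamma<2$, the short bonds contribute $O(\varepsilon^{2-\gamma})$ to $A_n^0G_n(u)$, and the long bonds give a convergent Riemann sum. If $\gamma\ge2$, the long bonds contribute $o(1)$, and the short ones contribute $D\Delta G(u)+o(1)+O(\varepsilon)$. This proves pointwise convergence, and hence convergence in $L^2$.

For $\gamma\ge2$ the identity for $\mathcal E^0$ is Green's formula. For $\gamma<2$, symmetrize the integral over $|u-v|>\varepsilon$ and let $\varepsilon\to0$. This is justified because the truncated operators applied to $G$ are bounded by $C\omega^2$, by the same cancellation.

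Finally, $\mathcal E_n^0(G_n)=-\langle G_n,A_n^0G_n\rangle$ is bounded. In cases (I) and (II), $G$ is Lipschitz, so (3.2) and (3.5) bound $\mathcal B_n(G_n)$. In case (III), $\mathcal B_n(G_n)\le CK_n$. ∎

## 4. Convergence of the one-particle semigroup

**Proposition 4.1.** *Let $f_n\in\ell^2$, with $f_n\rightharpoonup f$ in $L^2$ and $\sup_n\mathcal E_n(f_n)<\infty$. Then $f\in\mathcal F$, and $\mathcal E_n(f_n,G_n)\to\mathcal E(f,G)$ for all $G\in\mathcal C$. In particular, $\mathcal E_n(G_n)\to\mathcal E(G)$.*

*Proof.* By Lemma 3.1, $f\in\mathcal H$ and $f_n\to f$ in $L^2_{\rm loc}$. By (3.2),
$$\iint_{|u|,|v|\le R}k^\varepsilon\,(f(u)-f(v))^2\le2\sup_n\mathcal E_n(f_n)$$
for all $R$ and $\varepsilon$. So the jump part of $\mathcal E(f)$ is finite.

In case (II) we must also show $[f]=0$. Fix $\varepsilon$. By (3.3) and (3.4), there are $(x_n,y_n)\in X_n^\varepsilon$ with $\|S_{y_n}f_n-S_{x_n}f_n\|_\Gamma\to0$. Lemma 3.1(b) gives $\limsup_n\|[f_n]\|_\Gamma\le C\varepsilon^\nu$. Since $\varepsilon$ is arbitrary, Lemma 3.1(c) gives $[f]=0$. Thus $f\in\mathcal F$ in all cases.

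We split $\mathcal E_n(f_n,G_n)$ into three parts.

*Non-crossing bonds.* By Lemma 3.3, $\mathcal E_n^0(f_n,G_n)=-\langle f_n,A_n^0G_n\rangle\to\mathcal E^0(f,G)$.

*Long crossing bonds.* The functions $(f_n(u)-f_n(v))(G_n(u)-G_n(v))$ converge in $L^1(\omega(u-v)^2\,du\,dv)$. Indeed, they vanish unless $u$ or $v$ lies in a fixed ball, they converge locally, and the $L^2$ bound on $f_n$ controls the tails. By (3.2), these bonds contribute in the limit
$$\iint_{U_-\times U_+}k^\varepsilon\,(f(u)-f(v))(G(u)-G(v)).$$

*Short crossing bonds.* In cases (I) and (II), $\|S_yG_n-S_xG_n\|_\Gamma\le C|x-y|/n$. By (3.5) and Cauchy–Schwarz, the contribution is $O(\sqrt\varepsilon)$. In case (III), Lemma 3.1(b) shows that it equals
$$J_n(X_n^\varepsilon)\Big(\big\langle[f_n],[G_n]\big\rangle_\Gamma+O(\varepsilon^\nu)\Big).$$
By (3.4) and Lemma 3.1(c), this tends to $\kappa\langle[f],[G]\rangle_\Gamma$ as $n\to\infty$ and then $\varepsilon\to0$.

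Adding the three parts and letting $\varepsilon\to0$ proves the claim. ∎

**Lemma 4.2 (weighted estimate).** *For every bounded $f$ on $\mathbb Z^d$,*
$$\|\omega_nP_t^nf\|^2+2\int_0^t\mathcal E_n(\omega_nP_s^nf)\,ds\le e^{Ct}\|\omega_nf\|^2.\tag{4.1}$$

*Proof.* We first show that
$$\sum_yc_n(x,y)(\omega_n(y)-\omega_n(x))^2\le C\omega_n(x)^2.\tag{4.2}$$
If $|y-x|\le(n+|x|)/2$, then $|\omega_n(y)-\omega_n(x)|\le C\omega_n(x)\min(|y-x|/n,1)$, and (3.1) applies. For the remaining $y$, bound the square by $\omega_n(x)^2+\omega_n(y)^2$. The first term is handled by (3.1). For the second, use $c_n(x,y)\le Cn^{-d}\omega_n(x)^2$ and $\|\omega_n\|\le C$. This proves (4.2).

Write $\partial h=h(y)-h(x)$. For any function $\theta$,
$$\partial f\,\partial(\theta^2f)=(\partial(\theta f))^2-f(x)f(y)(\partial\theta)^2.\tag{4.3}$$
With (4.2) this gives $\mathcal E_n(f,\omega_n^2f)\ge\mathcal E_n(\omega_nf)-C\|\omega_nf\|^2$ for $f\in\ell^2$. Differentiating $\|\omega_nP_t^nf\|^2$ and applying Gronwall's lemma yields (4.1) on $\ell^2$. For bounded $f$, cut $f$ off outside large balls and use Fatou's lemma. ∎

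**Proposition 4.3.** *Let $G\in C_c(\mathbb R^d)$ and $t>0$. Then $P_t^nG_n\to P_tG$ in $L^2$ and in $L^1$, and $A_nP_t^nG_n\to AP_tG$ in $L^2$.*

*Proof.* Let $\Pi_n$ be the orthogonal projection of $L^2$ onto step functions. Put $\mathcal R_n=(1-A_n)^{-1}\Pi_n$ and $\mathcal R=(1-A)^{-1}$. These operators are self-adjoint, with spectrum in $[0,1]$.

Let $h_n\rightharpoonup h$ in $L^2$, and put $f_n=\mathcal R_nh_n$. Then $\|f_n\|^2+\mathcal E_n(f_n)=\langle h_n,f_n\rangle$ is bounded. By Proposition 4.1, every weak limit point $f$ lies in $\mathcal F$ and satisfies $\langle f,H\rangle+\mathcal E(f,H)=\langle h,H\rangle$ for all $H\in\mathcal C$. By Lemma 3.2, $f=\mathcal Rh$. Hence $\mathcal R_nh_n\rightharpoonup\mathcal Rh$.

Applying this twice gives $\|\mathcal R_nh\|^2=\langle h,\mathcal R_n\mathcal R_nh\rangle\to\|\mathcal Rh\|^2$. So $\mathcal R_n\to\mathcal R$ strongly. By polynomial approximation, $\Phi(\mathcal R_n)\to\Phi(\mathcal R)$ strongly for all $\Phi\in C[0,1]$. The choices $\Phi(r)=e^{t(1-1/r)}$ and $\Phi(r)=(1-1/r)e^{t(1-1/r)}$, with $\Phi(0)=0$, give the two $L^2$ limits.

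For the $L^1$ limit, let $h_R$ be the indicator of $\{|x|>Rn\}$. By symmetry and (4.1),
$$\langle|P_t^nG_n|,h_R\rangle\le\langle|G_n|,P_t^nh_R\rangle\le C_{G,t}\|\omega_nh_R\|.$$
This tends to $0$ as $R\to\infty$, uniformly in $n$. ∎

## 5. Proof of Theorem 1

Define
$$Q_n(\eta;f)=n^{-d}\sum_{\{x,y\}}c_n(x,y)(f(x)-f(y))^2(\eta(x)-\eta(y))^2\le\mathcal E_n(f).$$
For $f\in\ell^1$, the function $\eta\mapsto\langle\eta,f\rangle$ and its square have summable oscillations. They therefore lie in the domain of $\mathcal L_n$ [15, Theorem I.3.9], and $\mathcal L_n\langle\eta,f\rangle=\langle\eta,A_nf\rangle$. For a $C^1$ path $f_s$ in $\ell^1$, Dynkin's formula shows that
$$\langle\eta^n_s,f_s\rangle-\langle\eta^n_0,f_0\rangle-\int_0^s\langle\eta^n_r,(\partial_r+A_n)f_r\rangle\,dr\tag{5.1}$$
is a martingale with predictable bracket $n^{-d}\int_0^sQ_n(\eta^n_r;f_r)\,dr$.

Taking $f_s=P^n_{t-s}f$ gives $\mathbb E[\eta_t^n\mid\eta_0^n]=P_t^n\eta_0^n$ and
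$$\mathbb E\big(\langle\eta^n_t,f\rangle-\langle\eta^n_0,P^n_tf\rangle\big)^2\le n^{-d}\int_0^t\mathcal E_n(P_s^nf)\,ds\le\tfrac12n^{-d}\|f\|^2.\tag{5.2}$$

**(i)** Fix $t$ and $G\in C_c(\mathbb R^d)$. By (5.2) and the $L^1$ convergence in Proposition 4.3, $\langle\eta_t^n,G_n\rangle\to\langle g,P_tG\rangle=\langle\rho_t,G\rangle$ in probability.

Now let $G\in C_c^\infty(\mathbb R^d\setminus\Gamma)$. For small $\varepsilon$, no short crossing bond meets its support. So $\|A_nG_n\|_{L^1}$ is bounded, by Lemma 3.3 and (3.2). By (5.1), $t\mapsto\langle\eta_t^n,G_n\rangle$ is a uniformly Lipschitz function plus a martingale. By Doob's inequality, the martingale tends to $0$ uniformly on $[0,T]$ in probability. Hence the convergence is uniform on $[0,T]$. It extends to all $G\in C_c(\mathbb R^d)$ by density in $L^1$, because $0\le\eta_t^n,\rho_t\le1$.

**(ii)** Here (B) is not assumed. By compactness, every subsequence has a further subsequence satisfying (B). By (i) and the hypothesis, all these subsequences give the same $P_tg$ for every $g\in\mathcal M$. So they give the same operator $P_t$ on $L^2$.

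By the spectral theorem, $P_t$ determines $(\mathcal E,\mathcal F)$. For smooth $G,H$ with compact supports in opposite open half-spaces,
$$\mathcal E(G,H)=-\iint k(u,v)G(u)H(v)\,du\,dv.$$
This determines $a$ when $\gamma<2$. When $\gamma>1$, we have $K=\infty$ exactly when $[f]=0$ for all $f\in\mathcal F$. Otherwise (2.1) determines $\kappa$, and $K=\kappa+\int_\Sigma k$. Thus all subsequential limits agree, and (B) holds.

**(iii)** If $\gamma<2$, give each crossing bond the average of $a$ over the corresponding pair of cells. Then $a_n\to a$ in $L^1_{\rm loc}$, which settles $\gamma\le1$. If $\gamma\ge2$, give all crossing bonds weight $0$.

For $\gamma>1$, put $\kappa=K-\int_\Sigma k$ if $K<\infty$, and $\kappa=\infty$ otherwise. We make two changes. First set to $0$ the weights of the crossing bonds of length at most $\varepsilon_nn$, where $\varepsilon_n\geq1/n$. If $\varepsilon_n\to0$ slowly enough, the computation before (3.4) gives $K_n\to\int_\Sigma k$. Then give the nearest-neighbour crossing bonds the weight $\min(1,\kappa n/(c\Theta_n))$. This adds $\min(c\Theta_n/n,\kappa)$ to $K_n$, and this quantity tends to $\kappa$. Neither change affects the limit of $a_n$. ∎

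## 6. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Let $G\in\mathcal F$ be supported in $\{|u|\le R\}$, and let $\chi\in C_c^\infty$ equal $1$ on $\{|u|\le2R\}$. Writing $f=\chi f+(1-\chi)f$ and using $k\le C|u-v|^{-d-\gamma}$ gives
$$|\mathcal E(f,G)|\le C_R\big(\|\chi f\|_{\mathcal F}+\|\omega f\|\big)\|G\|_{\mathcal F}.\tag{6.1}$$
In particular, (2.3) makes sense.

Let $\theta=(\omega-\delta)_+$ with $\delta\ge0$. The increments of $\theta$ are bounded by those of $\omega$. The proof of (4.2), with integrals in place of sums, gives
$$\int k(u,v)(\theta(u)-\theta(v))^2\,dv+|\nabla\theta(u)|^2\le C\omega(u)^2.$$
We combine this with (4.3) and the identities
$$\nabla f\cdot\nabla(\theta^2f)=|\nabla(\theta f)|^2-f^2|\nabla\theta|^2,\qquad[f][\theta^2f]=[\theta f]^2.$$
The result is
$$\mathcal E(f,\theta^2f)\ge\mathcal E(\theta f)-C\|\omega f\|^2,\tag{6.2}$$
with $C$ independent of $\delta$. This holds for $f\in\mathcal F$. When $\delta>0$, it also holds for bounded $f$ that are locally in $\mathcal F$.

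*Existence.* Let $g^i=g1_{\{|u|\le i\}}$. By the spectral theorem, $P_tg^i$ lies in $L^2(0,T;\mathcal F)$ and satisfies (2.3) with datum $g^i$. By (6.2) with $\delta=0$, the estimate (4.1) holds for $P_t$, $\mathcal E$ and $L^2$ data. So $\omega P_tg^i$ is a Cauchy sequence in $C([0,T];L^2)\cap L^2(0,T;\mathcal F)$, and its limit is $\omega P_tg$. Since $\chi/\omega$ is bounded and Lipschitz, $\chi P_tg^i\to\chi P_tg$ in $L^2(0,T;\mathcal F)$. By (6.1) we may pass to the limit in (2.3).

*Uniqueness.* Let $\rho$ be the difference of two weak solutions, and put $V_t=\int_0^t\rho_s\,ds$. Then
$$\langle\rho_t,G\rangle=-\mathcal E(V_t,G)\tag{6.3}$$
for $G\in\mathcal C$. Multiplication by a flat cutoff preserves $\mathcal C$ and is bounded on $\mathcal F$. So Lemma 3.2 and (6.1) extend (6.3) to all compactly supported $G\in\mathcal F$.

Take $G=\theta^2V_t$ with $\delta>0$, apply (6.2), and let $\delta\to0$. We get $\langle\rho_t,\omega^2V_t\rangle\le C\|\omega V_t\|^2$. Therefore
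$$\|\omega V_t\|^2=2\int_0^t\langle\rho_s,\omega^2V_s\rangle\,ds\le C\int_0^t\|\omega V_s\|^2\,ds.$$
So $V=0$, and (6.3) gives $\rho_t=0$ for every $t$. ∎

**Proof of Corollary 3.** Here $a_n=1-(1-\alpha n^{-\beta})\vartheta_n$, where $\vartheta_n(u,v)=1_{\mathcal S}(\{\lfloor nu\rfloor,\lfloor nv\rfloor\})$. The coefficient $1-\alpha n^{-\beta}$ has a nonzero limit. So $a_n$ converges weakly-$*$ exactly when $\vartheta_n$ does.

Indicators of the rectangles $[-r,0)\times[0,r']$ span a dense subspace of $L^1(U_-\times U_+)$. Hence weak-$*$ convergence of $\vartheta_n$ is equivalent to the condition in (a).

Let $\gamma>1$. If $\mathcal S\ne\mathcal S_0$, a single bond of weight $1$ gives $K_n\ge c_0n^{\gamma-1}\to\infty$. If $\mathcal S=\mathcal S_0$, then $K_n=\alpha mn^{\gamma-1-\beta}$ by (2.2). So $K_n$ always converges in $[0,\infty]$, and Theorem 1 gives (a).

By Theorem 1(ii), the equation without barrier corresponds exactly to $a\equiv1$; for $\gamma>1$ this forces $K=\infty$. This means $\vartheta=0$, which gives (b).

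For (c), convergence follows from (a). A weak solution in the sense of [2] has the following properties:

* It takes values in $[0,1]$, and differs by a constant from an element of $L^2(0,T;\mathcal H)$.
* It satisfies $[\rho_s]=0$ for almost every $s$.
* It satisfies $\langle\rho_t-g,G\rangle=\int_0^t\langle\rho_s,A^0G\rangle\,ds$ for all $G\in C_c^\infty(\mathbb R)$, among other test functions.

By Lemma 3.3, it is a weak solution in our sense for $a=0$, $\kappa=\infty$. By Theorem 2, it equals $P_tg$. ∎

## 7. Proof of Theorem 4

The main step is to find the limit of the bracket in (5.1). Fix $H\in\mathcal C$ and put
$$\mu_n(x,y)=n^{-d}c_n(x,y)(H_n(x)-H_n(y))^2,\qquad\mu_n(x)=\sum_y\mu_n(x,y).$$
Then
$$\sum_x\mu_n(x)\le C,\qquad\tau_n:=n^d\,\Theta_n^{-1}\sup_x\mu_n(x)\to0.\tag{7.1}$$
The first bound is in Lemma 3.3. For the second, (3.1) gives $n^d\mu_n(x)\le C$ in cases (I) and (II). In case (III), the total crossing rate out of any site is at most $nK_n$. So $n^d\mu_n(x)\le C(1+nK_n)=o(\Theta_n)$.

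**Lemma 7.1.** *Let $B$ be a symmetric Lipschitz function on $[0,1]^2$, and let $Q^B$ be (2.4) with $B$ in place of $b$. Let $h_n:\mathbb Z^d\to[0,1]$ converge to $h$ in $\mathcal M$. Then*
$$\int_0^T\Big|\sum_{\{x,y\}}\mu_n(x,y)\,B\big(P_s^nh_n(x),P_s^nh_n(y)\big)-Q^B(P_sh;H)\Big|\,ds\to0.$$

*Proof.* The integrand is bounded. By (4.1), the set of $s$ with $\mathcal E_n(\omega_nP_s^nh_n)>M$ has measure at most $C/M$. By dominated convergence, it therefore suffices to fix $s>0$ and prove convergence along any subsequence on which this energy is at most $M$.

Put $\varrho_n=P_s^nh_n$ and $\varrho=P_sh$. By Proposition 4.3, $\varrho_n\to\varrho$ in $\mathcal M$. Lemma 3.1 applies to $\omega_n\varrho_n$. Since $1/\omega$ is locally Lipschitz, its conclusions hold for $\varrho_n$ on bounded sets. We split the bonds into three classes.

*Long bonds.* By (3.2), their contribution converges to the jump term of $Q^B(\varrho;H)$, with $k^\varepsilon$ in place of $k$.

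*Short non-crossing bonds.* If $\gamma<2$, their total $\mu_n$-mass is $O(\varepsilon^{2-\gamma})$.

If $\gamma\ge2$, replacing $\varrho_n(y)$ by $\varrho_n(x)$ costs $O(\varepsilon^{q/2})$, by Lemma 3.1(a) and (3.1). Consider the sum $\frac12\sum_yn^d\mu_n(\lfloor nu\rfloor,y)$ over these bonds. It is bounded and vanishes for $u$ outside a fixed ball. By Taylor's formula, it tends to $D|\nabla H(u)|^2$ for $u\notin\Gamma$. This gives the gradient term.

*Short crossing bonds.* In cases (I) and (II), their mass is $O(\varepsilon)$ by (3.5). In case (III), their contribution is
$$\sum_{X_n^\varepsilon}J_n(x,y)\int_\Gamma B(S_x\varrho_n,S_y\varrho_n)(S_yH_n-S_xH_n)^2.$$
By Lemma 3.1(b), this equals
$$J_n(X_n^\varepsilon)\Big(\int_\Gamma B(\operatorname{tr}_-\varrho_n,\operatorname{tr}_+\varrho_n)[H_n]^2+O(\varepsilon^\nu)\Big).$$
By (3.4) and Lemma 3.1(c), this gives the boundary term.

Letting $n\to\infty$ and then $\varepsilon\to0$ completes the proof. ∎

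**Lemma 7.2 (decorrelation).** *Let the initial configurations be deterministic, and put $\varphi_s(x,y)=\operatorname{Cov}(\eta_s^n(x),\eta_s^n(y))$. Then*
$$\int_0^T\sum_{\{x,y\}}\mu_n(x,y)\,|\varphi_s(x,y)|\,ds\to0.$$

*Proof.* *Step 1: reduction to finite entropy.* Choose $R_n\to\infty$ with $\tau_nR_n^d\to0$. Let $h_n$ be the indicator of $\{|x|>R_nn\}$, so that $h_n\to0$ in $\mathcal M$. Replace the initial values on this set by independent Bernoulli$(1/2)$ variables.

Run the original and the modified process with the same exchanges. They differ at site $x$ and time $s$ with probability at most $P_s^nh_n(x)$. So their covariances differ by at most $2\big(P_s^nh_n(x)+P_s^nh_n(y)\big)$. Lemma 7.1, with $B(r,r')=r+r'$ and $h=0$, shows that this error is negligible. From now on $\eta^n$ and $\varphi_s$ refer to the modified process.

*Step 2: entropy production.* Let $\pi$ be the product Bernoulli$(1/2)$ measure, which is reversible. Let $F_s$ be the density of the law at time $s$ with respect to $\pi$. The density $F_0$ is a local function, with $\int F_0\log F_0\,d\pi\le CR_n^dn^d$. The entropy production inequality gives
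$$\int_0^T\sum_{\{x,y\}}c_n(x,y)\int\Big(\sqrt{F_s(\eta^{xy})}-\sqrt{F_s(\eta)}\Big)^2d\pi\,ds\le CR_n^dn^d.$$
To justify this in infinite volume, note that $F_s=e^{s\mathcal L_n}F_0$ has summable oscillations [15, Theorem I.3.9]. Differentiate $\int(F_s+\delta)\log(F_s+\delta)\,d\pi$ in $s$, use $(r-r')\log(r/r')\ge4(\sqrt r-\sqrt{r'})^2$, and let $\delta\to0$.

Put $I_s(x,y)=\int|F_s(\eta^{xy})-F_s(\eta)|\,d\pi$. By Cauchy–Schwarz,
$$\int_0^T\sum_{\{x,y\}}c_n(x,y)\,I_s(x,y)^2\,ds\le CR_n^dn^d.\tag{7.2}$$

*Step 3: moving one site.* By (5.2) and the independence of the initial values, $\operatorname{Var}\big(\sum_xf(x)\eta^n_s(x)\big)\le\sum_xf(x)^2$. So the covariance matrix has norm at most $1$ on $\ell^2$. In particular, $\sum_x\varphi_s(x,y)^2\le1$ for every $y$.

For $x\in U_\pm$ put $x^i=x\pm ie_d$, which lies on the same side as $x$. Fix an integer $L$ and a site $y\ne x$. At least $L$ of the sites $x^1,\dots,x^{L+1}$ differ from $y$. One of these satisfies $|\varphi_s(x^i,y)|\le L^{-1/2}$. The change of variables $\eta\mapsto\eta^{xx^i}$ gives $|\varphi_s(x,y)-\varphi_s(x^i,y)|\le I_s(x,x^i)$. Hence
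$$\sup_{y\ne x}|\varphi_s(x,y)|\le L^{-1/2}+\sum_{i=1}^{L+1}I_s(x,x^i).$$
Since $c_n(x,x^i)=\Theta_np(ie_d)$, the bounds (7.1), (7.2) and Cauchy–Schwarz give
$$\int_0^T\sum_x\mu_n(x)\,I_s(x,x^i)\,ds\le C_i\,(\tau_nR_n^d)^{1/2}\to0.$$
So the limit superior of the quantity in the lemma is at most $CL^{-1/2}$. Let $L\to\infty$. ∎

**Lemma 7.3.** *In the setting of Theorem 1(i), for $0\le t_1<t_2\le T$,*
$$\int_{t_1}^{t_2}Q_n(\eta_s^n;H_n)\,ds\to\int_{t_1}^{t_2}Q(\rho_s;H)\,ds\quad\text{in }L^2(\mathbb P).$$

*Proof.* For the process started from a deterministic configuration $\zeta$,
$$\mathbb E_\zeta(\eta^n_s(x)-\eta^n_s(y))^2=b\big(P_s^n\zeta(x),P_s^n\zeta(y)\big)-2\varphi_s(x,y).$$
Lemmas 7.1 and 7.2 therefore show that, for all configurations $\zeta^n\to h$ in $\mathcal M$,
$$\int_0^T\big|\mathbb E_{\zeta^n}Q_n(\eta^n_s;H_n)-Q(P_sh;H)\big|\,ds\to0.\tag{7.3}$$

Let $W_s=Q_n(\eta_s^n;H_n)-Q(\rho_s;H)$, which is bounded uniformly in $n$ and $s$. By the Markov property,
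$$\mathbb E\Big(\int_{t_1}^{t_2}W_s\,ds\Big)^2=2\int_{t_1}^{t_2}\mathbb E\Big[W_s\ \mathbb E\Big(\int_s^{t_2}W_r\,dr\ \Big|\ \eta_s^n\Big)\Big]\,ds.$$
By Theorem 1, $\eta_s^n\to\rho_s$ in probability in $\mathcal M$. Apply (7.3) with $h=\rho_s$, along almost surely convergent subsequences. This shows that the conditional expectation tends to $0$ in probability. Bounded convergence finishes the proof. ∎

**End of the proof of Theorem 4.** By the Cramér–Wold device, it suffices to treat a finite sum $\sum_iZ^n_{t_i}(G^i)$ with $t_i\le T$. Put
$$f_s^n=\sum_i1_{s<t_i}P^n_{t_i-s}G_n^i,\qquad f_s=\sum_i1_{s<t_i}P_{t_i-s}G^i.$$
Take the martingales (5.1) for the paths $P^n_{t_i-s}G_n^i$, stop them at $t_i$, add them, and multiply by $n^{d/2}$. The resulting martingale has terminal value $\sum_iZ^n_{t_i}(G^i)$. Its jumps are $O(n^{-d/2})$, and its bracket is $\int_0^tQ_n(\eta_s^n;f_s^n)\,ds$. By the martingale central limit theorem [16, Theorem 7.1.4], it remains to prove that for each $t\le T$,
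$$\int_0^tQ_n(\eta_s^n;f_s^n)\,ds\to\int_0^tQ(\rho_s;f_s)\,ds\quad\text{in probability}.\tag{7.4}$$

We have $f\in L^2(0,T;\mathcal F)$. Given $\delta>0$, Lemma 3.2 provides a piecewise constant path $s\mapsto H_s\in\mathcal C$ with $\int_0^T\mathcal E(f_s-H_s)\,ds<\delta^2$. We claim that
$$\int_0^T\mathcal E_n\big(f_s^n-(H_s)_n\big)\,ds\to\int_0^T\mathcal E(f_s-H_s)\,ds.\tag{7.5}$$
The integrands converge pointwise, by Propositions 4.1 and 4.3. They are dominated by
$$C+C\sum_i1_{s<t_i}\,\mathcal E_n(P^n_{t_i-s}G^i_n).$$
These dominating functions converge pointwise. Their integrals converge to the integral of their limit, because
$$\int_0^t\mathcal E_n(P_s^nG_n)\,ds=\tfrac12\big(\|G_n\|^2-\|P_t^nG_n\|^2\big)$$
and the same identity holds for $\mathcal E$ and $P_t$. The generalized dominated convergence theorem gives (7.5).

The square root of each side of (7.4) is a seminorm of the path of test functions. Moreover $Q_n\le\mathcal E_n$ and $Q\le\mathcal E$. Replace $f_s^n$ by $(H_s)_n$ and $f_s$ by $H_s$. By (7.5), for large $n$ this changes each square root by at most $\delta$. After this replacement, (7.4) follows from Lemma 7.3. Letting $\delta\to0$ proves (7.4), and with it Theorem 4. ∎

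## References

1. M. Jara, *Hydrodynamic limit of particle systems with long jumps*, arXiv:0805.1326.
2. P. Cardoso, P. Gonçalves, B. Jiménez-Oviedo, *Hydrodynamic behavior of long-range symmetric exclusion with a slow barrier: superdiffusive regime*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 25 (2024), 1813–1876. Statements are quoted from arXiv:2201.10540.
3. P. Cardoso, P. Gonçalves, G. Nahum, *Derivation of non-polynomial fractional diffusions from the generalized exclusion with a slow barrier*, arXiv:2412.12414.
4. P. Cardoso, P. Gonçalves, B. Jiménez-Oviedo, *Hydrodynamic behavior of long-range symmetric exclusion with a slow barrier: diffusive regime*, companion paper to [2].
5. P. Cardoso, P. Gonçalves, B. Jiménez-Oviedo, *Hydrodynamics of a $d$-dimensional long jumps symmetric exclusion with a slow barrier*, arXiv:2304.01152.
6. P. Cardoso, P. Gonçalves, B. Jiménez-Oviedo, *Diffusive fluctuations of long-range symmetric exclusion with a slow barrier*, Stochastic Process. Appl. 166 (2023), 104223.
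7. D. Erhard, T. Franco, P. Gonçalves, A. Neumann, M. Tavares, *Non-equilibrium fluctuations for the SSEP with a slow bond*, arXiv:1809.04367.
8. P. Gonçalves, J. Kern, L. Xu, *A novel approach to hydrodynamics for long-range generalized exclusion*, arXiv:2410.17899.
9. K. Nagy, *Symmetric random walk in random environment in one dimension*, Period. Math. Hungar. 45 (2002).
10. A. Faggionato, *Hydrodynamic limit of symmetric exclusion processes in inhomogeneous media*, arXiv:1003.5521.
11. U. Mosco, *Composite media and asymptotic Dirichlet forms*, J. Funct. Anal. 123 (1994).
12. J. C. Bellido, A. Evgrafov, *A simple characterization of H-convergence for a class of nonlocal problems*, Rev. Mat. Complut. 34 (2021).
13. L. Li, W. Sun, *On stiff problems via Dirichlet forms*, arXiv:1804.02634.
14. M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan, *Nonlinear diffusion limit for a system with nearest neighbor interactions*, Comm. Math. Phys. 118 (1988).
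15. T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.
16. S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
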